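# Trading the Spectral Gap for Randomness in Imaginary-Time Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaginary-time evolution (ITE) prepares ground states at a sample cost exponential in the imaginary time $\beta$. The twirled ITE of Arulandu, Martyn, and Chuang improves the trace distance to the ground state from $O(e^{-\beta\Delta})$ to $O(e^{-2\beta\Delta})$, where $\Delta$ is the spectral gap. We introduce *stirred imaginary-time evolution* (SITE), which interleaves ITE with random unitaries that preserve the ground state and heat everything else. We prove that SITE achieves error $O(e^{-2\beta\bar\Delta})$, where $\bar\Delta$ is the *mean* excitation energy, which is extensive for local Hamiltonians. We also prove that no input-independent combination of ITE and unitaries on the system does better. Stirring uses polynomially many Pauli rotations, no ancillas, and a one-time energy calibration performed with the same circuits. For bounded-degree local Hamiltonians, the exponent of $1/\epsilon$ in the sample cost of Trotterized ITE becomes independent of the system size and the gap. On the $n$-site Ising benchmark for twirled ITE, the worst-case exponent falls from at least $n/13$ to below $0.54$. Finally, stirring gives polynomial-time algorithms for ground state observables and ground state preparation that use exactly $n$ qubits and no imaginary time.

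## I. Introduction

Many quantum simulations of chemistry and materials begin by preparing a ground state. Imaginary-time evolution (ITE) does this by applying $e^{-\beta H}$ to a trial state [1–3]. This operator is not unitary, and post-selected implementations succeed with a probability that decays exponentially in $\beta$. It is therefore important to know how much imaginary time is really needed.

Arulandu, Martyn, and Chuang [4] showed that some of it can be replaced by random unitaries. Their twirled ITE (TITE) follows ITE with real-time evolution for a random duration, a dephasing step that goes back to Ref. [5]. This squares the trace distance error. They also proved that unitaries which stabilize the ground state, applied to the output of ITE, cannot do better. A later application to neural-network states has the same quadratic limit [6].

In this work, we pass this limit by applying stabilizing unitaries *before and during* ITE. Our unitaries do not commute with $H$. They spread the excited component over the whole spectrum, where ITE damps it at the mean excitation energy $\bar\Delta$ instead of the gap $\Delta$. We call this *stirring*. The table gives the worst-case imaginary time for initial ground state weight $p\le 1/2$ and trace distance $\epsilon\le 1/2$, omitting constants inside the logarithms.

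| Method | Imaginary time |
|---|---|
| ITE | $\ln(1/p\epsilon^2)/(2\Delta)$ |
| TITE [4] | $\ln(1/p\epsilon)/(2\Delta)$ |
| SITE (Theorem 1) | $\ln(1/p\epsilon)/(2\bar\Delta)$ |
| Lower bound (Theorem 2) | $\ln(1/p\epsilon)/(2\bar\Delta)$ |

Always $\bar\Delta\ge\Delta$, and $\bar\Delta=\Theta(n)$ for an $n$-qubit lattice model. TITE saves at most a factor of two in $\beta$, and SITE saves a further factor of $\Theta(n/\Delta)$.

Other approaches to ground state preparation use different resources. Spectral filters reach optimal or near-optimal query complexity, using at least one ancilla together with a block encoding or controlled evolution [7–10]. Patel, Flammia, and García-Patrón remove the controlled evolution by using two system registers, an ancilla, and controlled swaps [11]. Multi-copy ITE also needs several registers [12]. Double-bracket ITE needs no ancilla, but it reflects about the input state and has depth exponential in the number of steps [13]. Its shallower variant restores the ancilla [14]. We do not improve on the gate counts of filters. We do show that the ancilla can be removed altogether, at polynomial cost and without reflecting about the input (Theorem 3). We know of no earlier algorithm that does this for general Hamiltonians.

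Section II reviews ITE and twirling. Section III presents the algorithm and its guarantees, Sec. IV applies them to local Hamiltonians, and Sec. V concludes. The appendices prove optimality, calibration, and the results without imaginary time.

## II. Background

### A. Imaginary-Time Evolution

Let $H=\sum_{i=1}^L w_iP_i$ act on $n$ qubits, where the $P_i$ are distinct non-identity Pauli strings. Set $d=2^n$ and $W=\sum_i|w_i|$. Write $H|\lambda_k\rangle=\lambda_k|\lambda_k\rangle$ with eigenvalues in increasing order, and assume $\lambda_1-\lambda_0\ge\Delta>0$. Let $\Pi=|\lambda_0\rangle\langle\lambda_0|$ and $Q=I-\Pi$. The trace distance is $d_{\rm tr}(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. Since $H$ is traceless, the mean excitation energy is

$$
\bar\Delta\equiv\frac1{d-1}\sum_{k\ge1}(\lambda_k-\lambda_0)=\frac{d}{d-1}|\lambda_0|. \tag{1}
$$

A post-selected implementation of ITE for time $b$ applies the Kraus operator $e^{-b(H-\lambda_*)}$ for some $\lambda_*\le\lambda_0$. We call $F=\lambda_0-\lambda_*$ its *offset*. Even the ground state survives a total imaginary time $\beta$ only with probability $e^{-2\beta F}$.

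The Pauli gadgets of Refs. [2, 4] implement $e^{-b|w_i|}e^{-bw_iP_i}$ for each term. They therefore have $F=W-|\lambda_0|$, which is typically extensive.

### B. Temporal Twirling

TITE averages the output of ITE over real-time evolutions $e^{-iHt}$. This suppresses coherences between the ground state and the excited states, but leaves all populations unchanged. On the input $\sqrt p\,|\lambda_0\rangle+\sqrt{1-p}\,|\lambda_1\rangle$, its error is thus at least $\epsilon_\beta(\lambda_1-\lambda_0)$, where

$$
\epsilon_\beta(x)\equiv\frac{(1-p)e^{-2\beta x}}{p+(1-p)e^{-2\beta x}}. \tag{2}
$$

For $p,\epsilon\le1/2$, reaching error $\epsilon$ on this input requires $e^{2\beta(\lambda_1-\lambda_0)}\ge1/(4p\epsilon)$. The success probability is then at most $2pe^{-2\beta F}$. The expected number of input copies is therefore at least

$$
\frac1{2p}\left(\frac1{4p\epsilon}\right)^{F/(\lambda_1-\lambda_0)}. \tag{3}
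$$

## III. Stirred Imaginary-Time Evolution

### A. Motivation

We study Problem 1 of Ref. [4], with the permitted operations made explicit.

**Problem 1.** *Given $H$, $\Delta$, $p$, $\epsilon\in(0,1)$, and an otherwise unknown state $\sigma$ with $\mathrm{tr}(\Pi\sigma)\ge p$, apply ITE and random unitaries on the $n$ qubits so that the post-selected output $\rho$ obeys $d_{\rm tr}(\rho,\Pi)\le\epsilon$. Use as little total imaginary time as possible.*

ITE is slow when the error sits just above the ground state. Suppose we could apply the channel

$$
\mathcal T_\infty(X)=\mathrm{tr}(\Pi X)\,\Pi+\mathrm{tr}(QX)\,\frac{Q}{d-1}. \tag{4}
$$

A subsequent ITE segment of length $b$ would multiply the ratio of excited weight to ground weight by

$$
z(b)\equiv\frac1{d-1}\sum_{k\ge1}e^{-2b(\lambda_k-\lambda_0)}\le e^{-2b\bar\Delta+2b^2W^2}. \tag{5}
$$

The inequality is Hoeffding's lemma, since the spectrum lies in an interval of length $2W$. Alternating $\mathcal T_\infty$ with short segments would give the rate $2\bar\Delta$. The difficulty is to realize Eq. (4) efficiently without knowing $\Pi$ and without an ancilla to flag it.

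### B. Algorithm

Choose a reference energy $\mu\in[-W,\lambda_0]$, draw $R$ uniformly from the $4^n$ Pauli strings, and define

$$
A=\frac{H-\mu}{2W},\qquad K=ARA. \tag{6}
$$

If $\mu=\lambda_0$, then $K$ annihilates the ground state for every $R$. In general, the eigenvalues $a_k=(\lambda_k-\mu)/2W$ of $A$ satisfy $0\le a_0\le a_k\le1$.

Expand $A=\sum_{i=0}^L\alpha_iP_i$ with $P_0=I$, so that $\sum_i|\alpha_i|\le1$. Each operator $\frac12(P_iRP_{i'}+P_{i'}RP_i)$ is zero or a signed Pauli string. Hence $K=\sum_l\kappa_lR_l$ is a real combination of at most $(L+1)^2$ Pauli strings, with $\sum_l|\kappa_l|\le1$.

A *kick* of angle $\theta$ draws $R$ and a uniformly random sign, and applies $U(\pm\theta)$, where

$$
U(\theta)=\prod_{l\ \text{increasing}}e^{-i\theta\kappa_lR_l/2}\prod_{l\ \text{decreasing}}e^{-i\theta\kappa_lR_l/2}.
$$

The *stirring channel* $\mathcal S$ consists of $N$ independent kicks of angle $\theta=\sqrt{\tau/N}$. Our first lemma identifies its limit.

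**Lemma 1 (Averaged kicks).** *Let $m=\mathrm{tr}(A^2)/d$ and $\mathcal T=e^{\tau\mathcal L}$, where*

$$
\mathcal L(X)=\frac{\mathrm{tr}(A^2X)}{d}A^2-\frac m2\{A^2,X\}. \tag{7}
$$

*Then $\|\mathcal S-\mathcal T\|_\diamond\le3\tau^2/N$.*

*Proof.* The identity $\mathbb E[RYR]=\mathrm{tr}(Y)I/d$ gives $\mathbb E[KXK]=\mathrm{tr}(A^2X)A^2/d$ and $\mathbb E[K^2]=mA^2$. Thus $\mathcal L(X)=-\frac12\mathbb E[K,[K,X]]$. This is a Lindbladian with $\|\mathcal L\|_\diamond\le2$.

The symmetric product $U(\theta)$ agrees with $e^{-i\theta K}$ through second order. Its channel is a product of unitary channels whose generators have diamond norms summing to at most $2$. Its fourth derivative in $\theta$ therefore has norm at most $16$. The random sign cancels odd orders, so one averaged kick is within $16\theta^4/24$ of $\mathrm{id}+\theta^2\mathcal L$.

The channel $e^{\theta^2\mathcal L}$ is within $2\theta^4$ of the same map. Summing over $N$ kicks bounds the error by $3N\theta^4$. ∎

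The next lemma shows that $\mathcal T$ equalizes the excited levels while barely disturbing the ground state. Define

$$
\gamma=\frac{\Delta^2\bar\Delta^2}{32W^4},\qquad \zeta=e^{-\gamma\tau},\qquad \ell=\tau a_0^2. \tag{8}
$$

Here $\zeta$ measures incomplete stirring, and $\ell$ measures leakage from the ground state. "Diagonal" always refers to the energy basis.

**Lemma 2 (Stirring lemma).** *The channel $\mathcal T$ is self-adjoint and maps diagonal operators to diagonal operators. Moreover:*

*(a) For $j\ne k$, it multiplies $|\lambda_j\rangle\langle\lambda_k|$ by $e^{-\tau m(a_j^2+a_k^2)/2}$, and $e^{-\tau ma_k^2}\le\zeta$ for all $k\ge1$.*

*(b) $\mathcal T(\Pi)\ge e^{-\ell}\,\Pi$.*

*(c) Let $D=\sum_{k\ge1}f_k|\lambda_k\rangle\langle\lambda_k|$ with $0\le f_k\le1$, and let $\bar f=\mathrm{tr}D/(d-1)$. The diagonal entries $f_k(\tau)$ of $\mathcal T(D)$ obey $0\le f_0(\tau)\le\ell\bar f$ and*

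$$
\bar f-\zeta-\ell/d\;\le\; f_k(\tau)\;\le\;(1+\ell^2/d)\bar f+\zeta\qquad(k\ge1).
$$

*(d) For the same $D$, $|f_k(\tau)-\mathrm{tr}D/d|\le e^{-m\ell}$ for all $k\ge0$.*

*Proof.* Self-adjointness and the action on matrix units follow from Eq. (7). Since $a_k\ge(\lambda_k-\lambda_0)/2W$, Jensen's inequality gives

$$
1\ge m\ge m'\equiv\frac1d\sum_{k\ge1}a_k^2\ge\frac{\bar\Delta^2}{8W^2},\qquad m'a_k^2\ge\gamma\quad(k\ge1). \tag{9}
$$

This proves (a).

Diagonal entries evolve by a symmetric Markov chain,

$$
\dot f_j=\frac{a_j^2}{d}\sum_{k\ge0}a_k^2(f_k-f_j). \tag{10}
$$

The chain conserves $\sum_kf_k$ and keeps every entry in $[0,1]$. In particular $\dot f_0\ge-a_0^2f_0$, which proves (b). Starting from $D$, we also have $\dot f_0\le a_0^2\,\mathrm{tr}D/d\le a_0^2\bar f$. Hence $f_0(t)\le\ell\bar f$ for $t\le\tau$.

We next use the standard Doeblin argument. Suppose a Markov generator $G$ has rates $G_{jk}\ge c\nu_k$ for all $j\ne k$, where $\nu$ is a probability vector. Subtracting these rates leaves a Markov generator $G'$, and $G$ acts as $G'-c$ modulo constant vectors. Therefore $e^{tG}$ multiplies the spread $\max_kf_k-\min_kf_k$ by at most $e^{-ct}$.

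For the chain in Eq. (10), take $\nu_k=a_k^2/(dm)$ and $c=ma_0^2$. The mean entry is conserved, so this proves (d).

For (c), let $G$ be the chain restricted to the excited levels. Take $\nu_k=a_k^2/(dm')$ and $c=\gamma$, as Eq. (9) allows. Every entry of $e^{\tau G}f$ is then within $\zeta$ of the conserved mean $\bar f$. The true excited entries satisfy

$$
\dot f_j=(Gf)_j+a_j^2a_0^2(f_0-f_j)/d.
$$

The last term lies between $-a_0^2/d$ and $a_0^2\ell\bar f/d$. Since $e^{tG}$ is stochastic, Duhamel's formula shows that this term shifts each entry by an amount between $-\ell/d$ and $\ell^2\bar f/d$. ∎

SITE consists of $r$ rounds. Each round applies $\mathcal S$ and then ITE for time $\beta/r$.

**Theorem 1 (Stirred imaginary-time evolution).** *Let $\beta$ and $r$ satisfy $z(\beta/r)^r\le p\epsilon/8$. For every $H$, this holds with*

$$
\beta=\frac{1}{2\bar\Delta}\ln\frac{22}{p\epsilon},\qquad r=\lceil2\beta^2W^2\rceil. \tag{11}
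$$

*Choose*

$$
\tau=\frac1\gamma\ln\frac{64r}{(p\epsilon)^2},\qquad N=\left\lceil\frac{12r\tau^2}{p\epsilon}\right\rceil,\qquad \eta=W\sqrt{\frac{\epsilon}{2r\tau}}, \tag{12}
$$

*and suppose $\lambda_0-\mu\le\eta$. If $r=1$, the weaker precision $\eta=W/\sqrt\tau$ suffices.*

*Then for every state $\sigma$ with $\mathrm{tr}(\Pi\sigma)\ge p$, the output of SITE obeys*

$$
d_{\rm tr}(\rho,\Pi)\le\epsilon.
$$

*SITE succeeds with probability at least $\frac p2e^{-2\beta F}$, and its stirring uses at most $2(L+1)^2rN$ Pauli rotations.*

The proof follows the ground weight, the excited weight, and the coherence between them through each round.

*Proof.* With the choice in Eq. (11), Eq. (5) gives $z(\beta/r)^r\le e^{1-2\beta\bar\Delta}\le p\epsilon/8$.

For any admissible $\beta$ and $r$, put $z=(p\epsilon/8)^{1/r}\ge z(\beta/r)$. Under either choice of $\eta$, the parameters satisfy

$$
\ell\le\frac1{4r},\qquad \zeta\le\frac z{4r},\qquad 2r\ell z\le\frac\epsilon4,\qquad \sqrt\zeta\le\frac{p\epsilon}8. \tag{13}
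$$

First replace $\mathcal S$ by $\mathcal T$. Let $E=e^{-\beta(H-\lambda_0)/r}$, $X_0=\sigma$, and $X_q=E\,\mathcal T(X_{q-1})E$. Define

$$
g_q=\mathrm{tr}(\Pi X_q),\qquad h_q=\mathrm{tr}(QX_q),\qquad c_q=\|QX_q|\lambda_0\rangle\|.
$$

By self-adjointness, $g_q=\mathrm{tr}[\mathcal T(\Pi)X_{q-1}]$ and $h_q=\mathrm{tr}[\mathcal T(QE^2)X_{q-1}]$. Apply Lemma 2 with $D=QE^2$, for which $\bar f=z(\beta/r)$:

$$
\begin{aligned}
g_q&\ge e^{-\ell}g_{q-1},\\
h_q&\le[(1+\ell^2)z+\zeta]\,h_{q-1}+\ell z\,g_{q-1},\\
c_q&\le\sqrt\zeta\,c_{q-1}.
\end{aligned} \tag{14}
$$

The ratio $x_q=h_q/g_q$ therefore obeys $x_q\le ux_{q-1}+e^\ell\ell z$, where

$$
u=e^\ell[(1+\ell^2)z+\zeta]\le z\,e^{\ell+\ell^2+1/(4r)}\le z\,e^{9/(16r)}.
$$

Since $e^{9/16}<2$ and $x_0\le1/p$, iterating gives

$$
x_r\le 2z^r/p+2r\ell z\le\epsilon/2.
$$

For the coherence, $\sigma^2\le\sigma$ implies $c_0\le\sqrt{g_0}$. Also $g_r\ge e^{-1/4}g_0$, so $c_r/g_r\le e^{1/4}\sqrt{\zeta/p}\le\epsilon/6$. Splitting $X_r$ into its diagonal and off-diagonal blocks with respect to $\Pi$ and $Q$ yields

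$$
d_{\rm tr}\!\left(\frac{X_r}{\mathrm{tr}X_r},\Pi\right)\le\frac{x_r}{1+x_r}+\frac{c_r}{g_r}\le\frac{2\epsilon}3. \tag{15}
$$

Now let $\tilde X_r$ be the operator obtained with the actual channel $\mathcal S$. Because $\|E\|=1$, Lemma 1 gives $\|\tilde X_r-X_r\|_1\le3r\tau^2/N\le p\epsilon/4$. The normalized states differ in trace distance by at most

$$
\|\tilde X_r-X_r\|_1/\mathrm{tr}X_r\le e^{1/4}\epsilon/4<\epsilon/3.
$$

Together with Eq. (15), this proves the error bound. The success probability is $e^{-2\beta F}\,\mathrm{tr}\tilde X_r$, and $\mathrm{tr}\tilde X_r\ge(e^{-1/4}-1/4)p\ge p/2$. ∎

With the choice in Eq. (11), the expected number of copies per prepared state is at most

$$
\frac2p\left(\frac{22}{p\epsilon}\right)^{F/\bar\Delta}. \tag{16}
$$

Compared with Eq. (3), the gap has left the exponent. It now enters the cost only polynomially. Equivalently, at fixed $p$, an imaginary time that gives error $\delta$ for ITE and $O(\delta^2)$ for TITE on the input of Sec. II B gives $O(\delta^{2\bar\Delta/(\lambda_1-\lambda_0)})$ for SITE.

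### C. Remarks

The rate $2\bar\Delta$ cannot be improved. Call a protocol *unitally assisted* if it draws a finite sequence of ITE segments and unital channels on the $n$ qubits, independently of the input state. The sequence may depend on $H$ arbitrarily and may have any gate complexity. ITE, TITE, and SITE all belong to this class.

**Theorem 2 (Exact optimum).** *Fix $H$, $\beta\ge0$, and $1/d\le p<1$. Among unitally assisted protocols with total imaginary time at most $\beta$,*

$$
\inf_{\rm protocols}\ \sup_{\sigma:\ \mathrm{tr}(\Pi\sigma)\ge p}d_{\rm tr}(\rho,\Pi)=\epsilon_\beta(\bar\Delta).
$$

*The lower bound holds already for pure inputs, and SITE approaches it.*

The proof is in Appendix A.

These results are consistent with the optimality lemma in Appendix A of Ref. [4], which concerns unitaries applied after ITE. That appendix goes on to infer that super-quadratic suppression requires operations that do not stabilize the ground state. The inference does not extend to interleaved protocols: for $\mu=\lambda_0$, the ideal kicks $e^{\pm i\theta K}$ stabilize the ground state exactly.

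Several of our ingredients have precedents. Hotter states can converge faster under ITE, which is the imaginary-time Mpemba effect [15, 16]. Zeng *et al.* characterize this effect and discuss redistributing the populations of a given initial state [16]. In classical linear dynamics, suitable rotations can raise the slowest decay rate to the mean eigenvalue [17, 18].

The output of Eq. (4) is an effective pure state, which Knill, Chuang, and Laflamme obtained by randomization when the target is a known basis state [19]. Sandwiching a perturbation between operators that annihilate a target is the idea behind the Shiraishi–Mori embedding [20]. An escape rate that vanishes quadratically at a dark state also drives velocity-selective laser cooling [21]. Our contributions are an efficient ancilla-free stirring channel for an unknown ground state, and the resulting tight solution of Problem 1.

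### D. Implementation Considerations

Stirring uses the Pauli decomposition of $H$, as Trotterized TITE does. Some operation beyond $e^{-iHt}$ is necessary, because real-time evolution under $H$ cannot change populations. Each Pauli rotation costs $O(n)$ gates using a CNOT ladder. The number of rotations is

$$
O\!\left(\frac{L^2r^2\tau^2}{p\epsilon}\right)=\mathrm{poly}(L,\,W/\Delta,\,1/p,\,1/\epsilon).
$$

Like the main theorem of Ref. [4], Theorem 1 treats ITE as exact. If each operator $E$ is implemented to operator-norm error $O(p\epsilon/r)$, the last step of the proof bounds the additional trace distance by $O(\epsilon)$.

The cost saving applies to post-selected implementations. We make no claim about the classical cost of tomographic ITE [1], since stirring need not preserve the short correlation lengths on which that method relies.

### E. Choosing the Reference Energy

Theorem 1 needs $\mu$, which TITE does not. Stirring itself can find it. If $\mu$ is far below $\lambda_0$, every level heats up and the energy relaxes to zero. If $\mu$ is close to $\lambda_0$, the ground component survives and the energy stays negative.

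**Lemma 3 (Calibration).** *Let $p\ge2/d$, and let $\bar\Delta_0\in[\Delta,\bar\Delta]$ be known. For any $\eta>0$, one can find $\mu\ge-W$ with $0\le\lambda_0-\mu\le\eta$, with probability at least $1-\delta$, from*

$$
\tilde O\!\left(\frac{W^4}{\bar\Delta_0^3\,\Delta\,p^2}\right)
$$

*copies of $\sigma$. Here $\tilde O$ hides factors polylogarithmic in $W/\Delta$, $W/\eta$, $1/p$, and $1/\delta$. Each copy undergoes $\mathrm{poly}(L,W/\Delta,W/\eta,1/p)$ Pauli rotations and one final Pauli measurement. No ITE is used.*

The proof is in Appendix B. The choice $\bar\Delta_0=\Delta$ is always available, and calibration is done only once.

Through Eq. (1), calibration also gives an arbitrarily tight lower bound on $\bar\Delta$. The proof of Theorem 1 is unchanged when such a bound replaces $\bar\Delta$ in Eqs. (8) and (11). In the remaining case $p<2/d$, classical diagonalization finds $\mu$ in time polynomial in $1/p$.

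### F. Generalization to Zero Imaginary Time

A unital channel cannot increase the largest eigenvalue of a state, so stirring alone cannot purify. It does, however, turn an arbitrary error into global depolarizing noise, which can be divided out of expectation values. If one system qubit can be measured during the circuit, this noise can also be removed from the state.

**Theorem 3 (Algorithms on exactly $n$ qubits).** *Let $p\ge2/d$. After a one-time calibration of polynomial cost, the following tasks can be performed without ITE, ancillas, controlled evolution, or access to a circuit preparing $\sigma$. Each run uses one copy of $\sigma$ and $\mathrm{poly}(L,W/\Delta,1/p,1/\epsilon)$ Pauli rotations.*

*(a) Estimate $\langle\lambda_0|O|\lambda_0\rangle$ for a Pauli string $O$ to error $\epsilon$, with probability at least $2/3$. This takes $O\big(W^2/(\lambda_0p\epsilon)^2\big)$ runs, with measurements only at the end of each run.*

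*(b) Prepare a state within trace distance $\epsilon$ of $\Pi$, with heralded success probability at least $p/2$. Each run measures one system qubit $\lceil\log_2(2/p\epsilon)\rceil$ times.*

The proof is in Appendix C. Part (b) matches the $O(1/p)$ copy cost of an ideal ground state projection. Its post-selected measurements place it outside the class covered by Theorem 2.

## IV. Application to Local Hamiltonians

All results in this section are analytic bounds.

### A. Model and Setup

Suppose the terms of $H$ split into $\chi$ classes, with disjoint supports inside each class. A Hamiltonian of bounded locality and bounded degree has $\chi=O(1)$. Let $W_2=\sum_iw_i^2$.

**Lemma 4.** *For such a Hamiltonian, $|\lambda_0|\ge W/(4\chi^2)$. Further, let $\Lambda=\ln(16/p\epsilon)$ and $y=2\chi W_2\Lambda/\lambda_0^2$. If $y\le1$, Theorem 1 applies with*

$$
r=1,\qquad\beta=\frac{(1+y)\Lambda}{2|\lambda_0|}.
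$$

*Proof.* Choose a class $C$ with $\sum_{i\in C}|w_i|\ge W/\chi$. Consider the state $d^{-1}\prod_{i\in C}(I-t\,\mathrm{sgn}(w_i)P_i)$ with $t=1/(2\chi)$. Each $P_i$ in $C$ has expectation $-t\,\mathrm{sgn}(w_i)$, and every other $P_i$ has expectation at most $t^2$ in magnitude. Thus $\lambda_0\le-tW/\chi+t^2W=-W/(4\chi^2)$.

Next, convexity of $X\mapsto\ln\mathrm{tr}\,e^X$, applied to the $\chi$ classes, gives

$$
\ln\frac{\mathrm{tr}\,e^{-2\beta H}}d\le\frac1\chi\sum_i\ln\cosh(2\beta\chi w_i)\le2\chi W_2\beta^2.
$$

Hence $z(\beta)\le2\exp(-2\beta|\lambda_0|+2\chi W_2\beta^2)$. For the stated $\beta$, the exponent equals $-(1+y)\Lambda+y(1+y)^2\Lambda/4\le-\Lambda$. Therefore $z(\beta)\le p\epsilon/8$. ∎

### B. Results

For the Pauli gadgets, Lemma 4 gives $F/\bar\Delta\le4\chi^2-1$. The exponent in Eq. (16) is therefore bounded by a constant, whatever the system size or the gap.

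Now take a lattice model with $W,W_2=\Theta(n)$, and let $p\epsilon\ge1/\mathrm{poly}(n)$. Then $y=O(\log n/n)$. For large $n$ it suffices to stir once and apply ITE for a time

$$
\beta=O(\log n/n).
$$

In this regime $\mu$ is needed only to precision $\Theta\big(\Delta/\sqrt{\log(2/p\epsilon)}\big)$.

As an explicit example, consider the benchmark of Ref. [4]:

$$
H=-\sum_{i=1}^{n-1}Z_iZ_{i+1}-1.4\sum_{i=1}^nX_i-0.6\sum_{i=1}^nZ_i,\qquad W=3n-1.
$$

The product state with $\langle X\rangle=3/5$ and $\langle Z\rangle=4/5$ shows that $|\lambda_0|\ge1.96n-0.64$. Consequently

$$
\frac F{\bar\Delta}\le\frac{1.04n-0.36}{1.96n-0.64}<0.54.
$$

In the other direction, $|\lambda_0|\le n-1+n\sqrt{2.32}$, so $F\ge0.476n$. The ground state is unique and real by the Perron–Frobenius theorem, so $Y_1|\lambda_0\rangle$ is orthogonal to it. This gives $\lambda_1-\lambda_0\le\|Y_1HY_1-H\|\le6$, and hence $F/(\lambda_1-\lambda_0)\ge n/13$.

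For $p,\epsilon\le1/2$, Eqs. (3) and (16) give the following worst-case numbers of copies per prepared state:

$$
\text{TITE: at least }\ \frac1{2p}\left(\frac1{4p\epsilon}\right)^{n/13},\qquad
\text{SITE: at most }\ \frac2p\left(\frac{22}{p\epsilon}\right)^{0.54}.
$$

The worst-case error decay rate of SITE exceeds that of TITE by a factor of at least $3.1$ at $n=10$, and at least $32$ at $n=100$.

## V. Discussion and Conclusions

We have determined how much imaginary time random unitaries can replace. The optimal error is $\epsilon_\beta(\bar\Delta)$, which is the population floor of twirled ITE with the gap replaced by the mean excitation energy. Polynomial-size circuits attain this rate. For bounded-degree local Hamiltonians, they make the cost of post-selected Trotterized ITE polynomial in $n$, $W/\Delta$, $1/p$, and $1/\epsilon$.

The improvement is asymptotic. For a lattice model, our single-round bound is $\tilde O\big(n^6/(\Delta^4p\epsilon)\big)$ Pauli rotations, far more than a temporal twirl or an ancilla-based filter needs. The kicks act on many qubits, and we have not analyzed gate noise. Like TITE, the method needs a non-degenerate ground state and an input with appreciable overlap.

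It remains open whether geometrically local kicks can attain the same rate efficiently. Another question is how closely an algorithm on exactly $n$ qubits can approach the gate counts of spectral filters.

## Appendix A: Optimality of the Mean Excitation Energy

*Proof of Theorem 2.* Consider the $2(d-1)$ pure inputs $\sqrt p\,|\lambda_0\rangle\pm\sqrt{1-p}\,|\lambda_k\rangle$ with $k\ge1$. Their uniform mixture is

$$
\sigma_*=p\,\Pi+\frac{1-p}{d-1}Q.
$$

Since $p\ge1/d$, we have $\|\sigma_*\|=p$. Fix one realization of the protocol, and normalize its ITE segments as $e^{-b(H-\lambda_0)}$. Let $X$ be its unnormalized output on $\sigma_*$.

By Uhlmann's theorem, the spectrum of the output of a unital channel is majorized by that of its input [22, Sec. 4.3]. Such a channel therefore cannot raise the operator norm or lower the determinant of a positive operator. An ITE segment cannot raise the norm either, and it multiplies the determinant by exactly $e^{-2b(d-1)\bar\Delta}$. Hence

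$$
\mathrm{tr}(\Pi X)\le p,\qquad \det X\ge p\left[\frac{(1-p)e^{-2\beta\bar\Delta}}{d-1}\right]^{d-1}.
$$

Hadamard's inequality and the arithmetic–geometric mean inequality give

$$
\det X\le\mathrm{tr}(\Pi X)\left[\frac{\mathrm{tr}(QX)}{d-1}\right]^{d-1}.
$$

It follows that $\mathrm{tr}(QX)\ge(1-p)e^{-2\beta\bar\Delta}$, and so

$$
p\,\mathrm{tr}(QX)\ge(1-p)e^{-2\beta\bar\Delta}\,\mathrm{tr}(\Pi X).
$$

This inequality is linear in $X$. It survives averaging over realizations with any non-negative weights, including the factors due to the offset. By linearity in the input, it also holds for at least one of the pure states above. For that input,

$$
d_{\rm tr}(\rho,\Pi)\ge\mathrm{tr}(Q\rho)\ge\epsilon_\beta(\bar\Delta).
$$

For achievability, run SITE with $\mu=\lambda_0$, so that $\ell=0$. The recursion (14) holds with $z(\beta/r)$ in place of $z$. Uniformly over inputs, it gives

$$
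x_r\le[z(\beta/r)+\zeta]^r\,\frac{1-p}p,\qquad \frac{c_r}{g_r}\le\sqrt{\zeta/p}.
$$

Insert these into the first inequality of Eq. (15). Let $N\to\infty$, then $\tau\to\infty$, then $r\to\infty$. By Lemma 1 and Eq. (5), the limiting error is at most $\epsilon_\beta(\bar\Delta)$. ∎

## Appendix B: Calibration

*Proof of Lemma 3.* Let $D=(H-\lambda_0)/2W$, for which $\bar f=\bar\Delta/2W$. We measure the signal

$$
S(\mu)\equiv-\frac{\mathrm{tr}[H\,\mathcal T(\sigma)]}{2W}=\frac{\mathrm{tr}D}d-\mathrm{tr}[\mathcal T(D)\sigma].
$$

For a resolution $\omega\le\Delta$, set

$$
S_0=\frac{p\bar\Delta_0}{8W},\qquad \ell_1=\frac{8W^2}{\bar\Delta_0^2}\ln\frac3{S_0},\qquad \tau=\frac{4W^2\ell_1}{\omega^2},\qquad \omega'=\frac{\omega}{\sqrt{8\ell_1}}.
$$

Then $\zeta\le S_0/3$ and $\ell=\ell_1(\lambda_0-\mu)^2/\omega^2$.

If $\lambda_0-\mu\ge\omega$, Lemma 2(d) and Eq. (9) give $|S(\mu)|\le e^{-m\ell_1}\le S_0/3$.

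If $0\le\lambda_0-\mu\le\omega'$, then $\ell\le1/8$. With $g=\mathrm{tr}(\Pi\sigma)\ge p\ge2/d$, Lemma 2(c) gives

$$
S(\mu)\ge\bar f\left[g(1-\ell)-\frac{1+\ell^2}d\right]-\zeta\ge\frac{47}{128}\,p\bar f-\frac{S_0}3\ge S_0.
$$

Start from a known point in $[-W,\lambda_0]$ and increase $\mu$ in steps of $\omega'$. At each point, estimate $S(\mu)$ to within $S_0/4$. Stop when the estimate first exceeds $2S_0/3$.

If all estimates are accurate, the scan cannot stop while $\lambda_0-\mu\ge\omega$. It must stop by the last grid point not exceeding $\lambda_0$. It therefore tests only admissible values of $\mu$, and returns one with $0\le\lambda_0-\mu<\omega$.

Run the first scan from $-W$ with $\omega=\Delta$. Then repeatedly halve $\omega$ and scan from the previous answer, until $\omega\le\eta$. The total number of points is

$$
J=O\big(\sqrt{\ell_1}\,[W/\Delta+\log(2+\Delta/\eta)]\big).
$$

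To estimate $S(\mu)$, stir with $N=\lceil12\tau^2/S_0\rceil$ and measure $P_i$, chosen with probability $|w_i|/W$. Multiply the outcome by $-\mathrm{sgn}(w_i)/2$. By Lemma 1, the bias is at most $S_0/8$. By Hoeffding's inequality, $O(S_0^{-2}\log(J/\delta))$ copies per point keep every statistical error below $S_0/8$ with probability at least $1-\delta$. Multiplying by $J$ gives the stated cost. ∎

## Appendix C: Algorithms Without Imaginary Time

We first show that stirring implements Eq. (4).

**Lemma 5.** *If $\ell\le1$, then $d_{\rm tr}(\mathcal T(\sigma),\mathcal T_\infty(\sigma))\le2\ell+3\sqrt\zeta$ for every state $\sigma$.*

*Proof.* The trace distance between the diagonal parts is the largest difference in the probability of a set of levels. By taking complements, we may assume that the set excludes level $0$. Lemma 2(c), applied to the projector onto this set, bounds the difference by $2\ell+\zeta$.

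Let $Y$ be the off-diagonal part of $\sigma$. Then $\|Y\|_1\le2$ and $Y=QY+\Pi YQ$. By Lemma 2(a), $\mathcal T(Y)=CYC$ with $C=e^{-\tau mA^2/2}$, where $\|C\|\le1$ and $\|CQ\|\le\sqrt\zeta$. Hence $\frac12\|\mathcal T(Y)\|_1\le2\sqrt\zeta$. ∎

By Lemmas 1, 3, and 5, we can implement $\mathcal T_\infty$ to any inverse-polynomial accuracy at polynomial cost.

*Proof of Theorem 3(a).* With $g=\mathrm{tr}(\Pi\sigma)$,

$$
\mathcal T_\infty(\sigma)=v\,\Pi+(1-v)\frac Id,\qquad v=\frac{dg-1}{d-1}\ge\frac p2.
$$

For $O\ne I$, both $O$ and $H$ are traceless, so

$$
\langle\lambda_0|O|\lambda_0\rangle=\lambda_0\,\frac{\mathrm{tr}[O\,\mathcal T_\infty(\sigma)]}{\mathrm{tr}[H\,\mathcal T_\infty(\sigma)]}.
$$

It suffices to know the numerator to error $O(p\epsilon)$, the denominator to error $O(p\epsilon|\lambda_0|)$, and $\lambda_0$ to error $O(\epsilon|\lambda_0|)$. Lemma 3 supplies the last. Sampling Pauli terms as in Appendix B supplies the first two within the stated number of runs. ∎

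*Proof of Theorem 3(b).* We construct a measurable projector of rank $d/2$ that contains the ground state.

As part of the calibration, use (a) with $O=Z_1$ to choose $\Gamma\in\{(I\pm Z_1)/2\}$ such that $\langle\lambda_0|\Gamma|\lambda_0\rangle\le3/4$. For $s\in[0,1]$, define

$$
A_s=(1-s)\frac{H-\lambda_0}{2W}+sI,\qquad B(s)=A_s\Gamma A_s.
$$

The nonzero eigenvalues of $B(s)$ are those of $\Gamma A_s^2\Gamma$, and

$$
\Gamma A_s^2\Gamma\ge\frac{\Delta^2}{4W^2}\,\Gamma Q\Gamma\ge\Delta_B\,\Gamma,\qquad \Delta_B\equiv\frac{\Delta^2}{16W^2}.
$$

Thus $B(s)$ has a kernel of dimension exactly $d/2$, separated from the rest of its spectrum by at least $\Delta_B$. Let $M$ project onto $\ker B(0)$, which contains $|\lambda_0\rangle$. The projector onto $\ker B(1)$ is $I-\Gamma$.

Let $V$ be the evolution under $B(t/T)$ for $0\le t\le T$. For a single, possibly degenerate, eigenvalue isolated by a gap $\Delta_B$, the adiabatic theorem [23, Theorem 3] gives

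$$
\|VMV^\dagger-(I-\Gamma)\|=O\!\left(\frac1T\max_s\left[\frac{\|B'\|+\|B''\|}{\Delta_B^2}+\frac{\|B'\|^2}{\Delta_B^3}\right]\right).
$$

Since $\|B'\|,\|B''\|\le2$, this is $O(1/(T\Delta_B^3))$.

Replacing $\lambda_0$ by $\mu$ changes $V$ by at most $T\eta/W$. The resulting Hamiltonian is a sum of $O(L^2)$ Pauli strings with total weight at most $1$. A first-order product formula with $J$ steps therefore implements it to error $O((T^2+T)/J)$. Applying $V$, measuring qubit $1$, keeping the outcome $I-\Gamma$, and applying $V^\dagger$ thus realizes $X\mapsto MXM$ to any inverse-polynomial accuracy at polynomial cost.

Now repeat the map $X\mapsto M\,\mathcal T_\infty(X)M$ for $r=\lceil\log_2(2/p\epsilon)\rceil$ rounds. Each ideal round preserves the ground weight and leaves no coherence between $\Pi$ and $Q$. It multiplies the excited weight by

$$
\frac{\mathrm{tr}(MQ)}{d-1}=\frac{d/2-1}{d-1}\le\frac12.
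$$

The ideal procedure therefore succeeds with probability at least $p$ and has error at most $2^{-r}/p\le\epsilon/2$.

Finally, implement each round to trace-norm accuracy $p\epsilon/(2r)$. As in the proof of Theorem 1, this adds at most $\epsilon/2$ to the error and leaves a success probability of at least $p/2$. ∎

## References

[1] M. Motta *et al.*, Determining eigenstates and thermal states on a quantum computer using quantum imaginary time evolution, Nat. Phys. **16**, 205 (2020).

[2] C. Leadbeater, N. Fitzpatrick, D. Muñoz Ramo, and A. J. W. Thom, Non-unitary Trotter circuits for imaginary time evolution, Quantum Sci. Technol. **9**, 045007 (2024).

[3] T. L. Silva, M. M. Taddei, S. Carrazza, and L. Aolita, Fragmented imaginary-time evolution for early-stage quantum signal processors, Sci. Rep. **13**, 18258 (2023).

[4] A. Arulandu, J. M. Martyn, and I. L. Chuang, Trading imaginary time for randomness in ground state preparation, arXiv:2608.00443.

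[5] S. Boixo, E. Knill, and R. D. Somma, Eigenpath traversal by phase randomization, Quantum Inf. Comput. **9**, 833 (2009).

[6] J. M. Martyn, R. Rofougaran, S. Stein, and D. Luo, High-accuracy neural-network quantum states via randomized real-time dynamics, arXiv:2611.26587.

[7] L. Lin and Y. Tong, Near-optimal ground state preparation, Quantum **4**, 372 (2020).

[8] Y. Dong, L. Lin, and Y. Tong, Ground-state preparation and energy estimation on early fault-tolerant quantum computers via quantum eigenvalue transformation of unitary matrices, PRX Quantum **3**, 040305 (2022).

[9] S. Jeffery, R. D. Somma, F. Witteveen, and R. de Wolf, Optimal ground-state preparation with a guiding state, arXiv:2609.38091.

[10] B. Chen, M. Gao, X. Wang, and S. Zhou, Optimal query complexity for ground-state preparation, arXiv:2609.35668.

[11] D. Patel, S. T. Flammia, and R. García-Patrón, Near-optimal ground-state preparation without controlled Hamiltonian evolutions, arXiv:2610.00520.

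[12] T. Schwartzman, T. V. Zache, H. Pichler, and H. R. Sadeghpour, Imaginary time evolution and ground state preparation using unitary multi-copy protocols, arXiv:2603.11208.

[13] M. Gluza *et al.*, Double-bracket quantum algorithms for quantum imaginary-time evolution, arXiv:2412.04554.

[14] I. Kolotouros and R. García-Patrón, A quantum double-bracket algorithm for imaginary-time evolution with exponentially shorter depth, arXiv:2609.37095.

[15] W.-X. Chang, S. Yin, S.-X. Zhang, and Z.-X. Li, Imaginary-time Mpemba effect in quantum many-body systems, Phys. Rev. Lett. **136**, 100403 (2026).

[16] Y. Zeng, J. Son, M. Gu, and X. Yuan, Theory of quantum imaginary-time Mpemba effect, arXiv:2604.17412.

[17] L. Arnold, H. Crauel, and V. Wihstutz, Stabilization of linear systems by noise, SIAM J. Control Optim. **21**, 451 (1983).

[18] T. Lelièvre, F. Nier, and G. A. Pavliotis, Optimal non-reversible linear drift for the convergence to equilibrium of a diffusion, J. Stat. Phys. **152**, 237 (2013).

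[19] E. Knill, I. Chuang, and R. Laflamme, Effective pure states for bulk quantum computation, Phys. Rev. A **57**, 3348 (1998).

[20] N. Shiraishi and T. Mori, Systematic construction of counterexamples to the eigenstate thermalization hypothesis, Phys. Rev. Lett. **119**, 030601 (2017).

[21] A. Aspect, E. Arimondo, R. Kaiser, N. Vansteenkiste, and C. Cohen-Tannoudji, Laser cooling below the one-photon recoil energy by velocity-selective coherent population trapping, Phys. Rev. Lett. **61**, 826 (1988).

[22] J. Watrous, *The Theory of Quantum Information* (Cambridge University Press, 2018).

[23] S. Jansen, M.-B. Ruskai, and R. Seiler, Bounds for the adiabatic approximation with applications to quantum computation, J. Math. Phys. **48**, 102111 (2007).
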